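\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Minimax invariant density estimation over anisotropic classes, for general L\'evy noise and any bounded sampling step.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

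\begin{abstract}
We consider a stationary Markov process in $\R^d$ whose noise is described, locally, by a L\'evy exponent $\psi$. No Brownian part, scaling property or heat kernel bound is required. The process is observed on $[0,T]$ with step $\Delta\in[0,1]$, where $\Delta=0$ stands for a continuous record. We prove that the pointwise minimax rate for its invariant density, over an anisotropic H\"older class with smoothness $(\beta_1,\dots,\beta_d)$, is the solution $r$ of
$$T r^2=\int_{\{\max_i|\xi_i|^{\beta_i}\le 1/r\}}\Big(\Delta+\frac1{1+\psi(\xi)}\Big)d\xi .$$
For $\Delta>0$ we use a local sector condition and, in the lower bound, a growth condition on $\psi$ which is automatic when $\min_i\beta_i\ge2$. \\
The formula gives minimax rates for pure jump processes, and it shows that the parametric rate is attainable exactly when the noise has local times. It also answers a question of Amorino and Gloter on discretely observed diffusions in dimension $d\ge2$. \\
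We finally construct an adaptive estimator whose sup-norm risk is given by the same formula with $T/\log T$ in place of $T$. We show that this loss is unavoidable whenever the rate is polynomially slower than the parametric one.
\end{abstract}

\section{Introduction}
The path of an ergodic Markov process can say more about its invariant density $\mu$ than a sample of independent draws, because an irregular path explores small sets very efficiently. For a scalar diffusion observed on $[0,T]$, the mean squared error is of order $1/T$ \cite{Kut}. In dimension $d\ge3$, Dalalyan and Reiss \cite{DR} obtained the bound $T^{-2\beta/(2\beta+d-2)}$ for reversible diffusions with a density of smoothness $\beta$. Strauch \cite{Str} treated anisotropic smoothness and adaptation.

Many models in finance and biology have jumps. Amorino and Gloter \cite{AG} showed that fast rates persist for
\begin{equation}\label{eq: sde}
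X_t=X_0+\int_0^tb(X_s)ds+\int_0^ta(X_s)dW_s+\int_0^t\!\int_{\R^d\setminus\{0\}}\gamma(X_{s^-})z\,\tilde N(ds,dz),
\end{equation}
where $a$ is uniformly elliptic and $\tilde N$ is a compensated Poisson measure with L\'evy density $F$. They also gave a data-driven choice of the bandwidth.

Their bounds were later sharpened. Amorino and Nualart \cite{AN} treated $d\le2$. For $d\ge3$, Amorino \cite{Amo} found that the two smallest smoothness indices drop out of the rate. She proved a lower bound which matches up to a logarithm, for small jumps of finite activity. The logarithm was settled in \cite{AGmin} for diffusions without jumps. Dexheimer, Strauch and Trottner \cite{DST} obtained isotropic sup-norm bounds, adaptive up to an iterated logarithm, for mixing processes whose transition density is $O(t^{-d/2})$. For $n$ discrete observations of a diffusion, \cite{AGdisc} gives an upper bound which switches to the i.i.d.\ rate when the step is not small enough. That rate was shown to be optimal for $d=1$ in \cite{AGmal}, by Malliavin calculus and with an unknown diffusion coefficient. Its optimality for $d\ge2$ is stated as an open question in \cite{AGdisc}.

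In all these works the rate is produced by a non-degenerate Brownian part, and the jumps are a perturbation. The underlying question is how the noise determines the best possible accuracy. In this paper we answer it for a general L\'evy exponent $\psi$, subject only to a non-degeneracy condition. We show that the pointwise minimax mean squared error is of order $r_T^2$, where $r_T$ solves
\begin{equation}\label{eq: rate}
T r^2=\int_{\{\max_i|\xi_i|^{\beta_i}\le 1/r\}}\Big(\Delta+\frac1{1+\psi(\xi)}\Big)d\xi .
\end{equation}
The constants are uniform in the sampling step $\Delta\in[0,1]$. The main consequences are the following.
\begin{itemize}
\item For noise of stable type with index $\alpha<d$, a continuous record and isotropic smoothness, the minimax risk is $T^{-2\beta/(2\beta+d-\alpha)}$. In the anisotropic case the noise removes the $\alpha$ roughest directions, in a fractional sense. To our knowledge no minimax rate was known for this problem with pure jump noise.
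\item With a continuous record, the minimax risk is of order $1/T$ if and only if $\int(1+\psi)^{-1}d\xi<\infty$. This is Hawkes' criterion \cite{Haw} for the L\'evy process to have local times.
\item For $\min_i\beta_i\ge2$ the upper bounds of \cite{AGdisc} are optimal in every dimension, even if the diffusion coefficient is known. In the same range the logarithmic gap in \cite{Amo} is closed, for jumps of finite or infinite activity.
\item A single estimator attains the rate $r_{T/\log T}$ in sup-norm over a whole range of anisotropic classes. Outside the nearly parametric cases, this is the minimax sup-norm rate, and the logarithm is also the price of pointwise adaptation.
\end{itemize}

The proofs do not use transition densities. The upper bound rests on the $H^{-1}$ method of Kipnis and Varadhan \cite{KV,KLO}, which we localize and make uniform in $\Delta$. The lower bound uses ground state transforms of the L\'evy process, a classical construction (see \cite{KL} and the references there). The main new tool is Lemma \ref{l: bridge}, an inequality for the bridges of an arbitrary symmetric L\'evy process. It takes the place of the Malliavin calculus of \cite{AGmal}.

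Section \ref{S: model} contains the assumptions and Section \ref{S: estimator} the estimator. The results are stated in Section \ref{S: main}. We prove the upper bounds in Section \ref{S: upper}, the lower bounds in Section \ref{S: lower} and the adaptive results in Section \ref{S: adaptive proof}. The Appendix contains the proof of a Poincar\'e inequality and the verifications for stochastic differential equations.

\section{Model Assumptions}\label{S: model}
We write $Q_R=[-R,R]^d$ and we estimate $\mu$ on $Q_1$. The norms $\|\cdot\|_p$ refer to the Lebesgue measure, while $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ refer to $L^2(\mu)$. We set $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$. The constants $c,C>0$ may change from line to line and never depend on $T$ or $\Delta$.

The strength of the noise is measured against a symmetric L\'evy process $L$, with $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$ and
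$$\psi(\xi)=\tfrac12\,\xi\cdot S\xi+\int(1-\cos\xi\cdot z)\,\nu(dz).$$
Here $S$ is a non-negative definite matrix, possibly zero, and $\nu$ is a symmetric L\'evy measure carried by $\{|z|\le1\}$. Larger jumps would only add a bounded function to $\psi$, and the observed process is allowed to have them. Throughout the paper we assume the following.

\medskip\noindent\textbf{A0 (Non-degeneracy)}: \textit{For some $t>0$, the law of $L_t$ is not singular with respect to the Lebesgue measure.}

\medskip
This covers Brownian motion with any jumps, truncated stable and cylindrical stable processes, and every $\nu$ with a non-zero absolutely continuous part. Let $\cG$ be the generator of $L$, and let
$$\Gamma(u,v)(x)=\tfrac12\nabla u(x)\cdot S\nabla v(x)+\tfrac12\int(u(x+z)-u(x))(v(x+z)-v(x))\,\nu(dz),\qquad \Gamma(u)=\Gamma(u,u).$$
Thus $\cG(uv)=u\cG v+v\cG u+2\Gamma(u,v)$. We use the norms
$$\|u\|_{\pm\psi}^2=(2\pi)^{-d}\int(1+\psi)^{\pm1}|\hat u|^2d\xi,$$
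so that $\|u\|_\psi^2=\int(u^2+\Gamma(u))dx$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l: poincare}
For every $R>0$ there are $R'\ge R$ and $C$ such that, for all $u\in C_b^2(\R^d)$,
$$\int_{Q_R}\int_{Q_R}(u(x)-u(y))^2dx\,dy\le C\int_{Q_{R'}}\Gamma(u)\,dx .$$
\end{lemma}
We fix a radius $R_0=R'$ corresponding to $R=6$.

The observed process $X$ is a stationary c\`adl\`ag Markov process with invariant density $\mu$. Let $(P_t)$ be its semigroup on $L^2(\mu)$ and $\cA$ its generator. We suppose that $\cA$ has a core $\mathcal C\subset C_b^2(\R^d)$, and we set $\cE(u)=-\langle\cA u,u\rangle_\mu\ge0$. If $X$ has local covariance $\tilde a(x)$ and jump kernel $J(x,dz)$, then for $u\in\mathcal C$
\begin{equation}\label{eq: energy}
\cE(u)=\frac12\int\Big(\nabla u\cdot\tilde a\nabla u+\int(u(x+z)-u(x))^2J(x,dz)\Big)\mu(x)dx ,
\end{equation}
whatever the drift. Our assumptions involve a single constant $\Lambda\ge1$.

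\medskip\noindent\textbf{A1 (Noise)}: \textit{$\Lambda^{-1}\le\mu\le\Lambda$ on $Q_{R_0}$, and $\int_{Q_{R_0}}\Gamma(u)dx\le\Lambda\,\cE(u)$ for all $u\in\mathcal C$.}

\medskip\noindent\textbf{A2 (Mixing)}: \textit{$|\mathrm{Cov}(f_1(X_0),f_2(X_t))|\le\Lambda e^{-t/\Lambda}\|f_1\|_\infty\|f_2\|_\infty$ for all $t\ge0$ and all bounded $f_1,f_2$.}

\medskip\noindent\textbf{A3 (Local sector condition)}: \textit{There is a function $w$ with $\Lambda^{-1}\le w\le\Lambda$ on $Q_4$ such that, for all $u\in\mathcal C$ and all $\varphi\in C_c^\infty$ supported in $Q_4$,}
$$\Big|\int\varphi\,(\cA u)\,w\,dx\Big|\le\Lambda\,\cE(u)^{1/2}\,\|\varphi\|_\psi .$$

By \eqref{eq: energy}, the second part of A1 holds as soon as $\tilde a(x)\ge cS$ and $J(x,\cdot)\ge c\nu$ on $Q_{R_0}$. Assumption A3 is only used for discrete data. It says that the drift does not dominate the noise at small scales. For a reversible process with $\cE(\varphi)\le C\|\varphi\|^2_\psi$ it holds with $w=\mu$, by the Cauchy--Schwarz inequality. The next proposition, proved in the Appendix, gives non-reversible examples.

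\begin{proposition}\label{p: examples}
In both cases below, let $X$ be a stationary solution whose density $\mu$ is bounded, and bounded away from zero on $Q_{R_0}$.
\begin{enumerate}
\item[(a)] In \eqref{eq: sde}, let $a,b,\gamma$ be bounded and Lipschitz, with $aa^T\ge c\,\mathrm{Id}$ and $\gamma^{-1}$ bounded. Let $F(z)\le C|z|^{-d-\alpha}$ for some $\alpha\in(0,2)$, and $\int|z|^2F(z)dz<\infty$. Then $C_c^\infty$ is a core, and A1 and A3 hold with $\psi(\xi)=|\xi|^2/2$. The constant $\Lambda$ depends only on the bounds just listed.
\item[(b)] Let $dX_t=b(X_t)dt+dL_t+dL'_t$, where $L'$ is a L\'evy process independent of $L$. Let $b\in L^2(\mu)$ be of class $C^2$ with bounded first and second derivatives. Then $C^2_b$ is a core and A1 holds. If $L'$ is compound Poisson and $1+\psi(\xi)\ge c|\xi|$, then A3 holds too.
\end{enumerate}
\end{proposition}
Under the drift and moment conditions of \cite{AG}, A2 is Lemma 2 of that paper. For $d\ge2$ the positivity of $\mu$ follows from the Gaussian lower bound on the transition density in \cite[Theorem 1.3]{CHXZ}.

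\section{Construction of the estimator}\label{S: estimator}
We use the smoothness classes of \cite{AG}. Let $\lfloor\beta_i\rfloor$ be the largest integer strictly smaller than $\beta_i$, and let $D_i$ be the derivative along the $i$-th basis vector $e_i$.
\begin{definition}
Let $\beta,\cL\in(0,\infty)^d$. A function $f$ is in $\cH_d(\beta,\cL)$ if, for every $i$, we have $\|D_i^kf\|_\infty\le\cL_i$ for $0\le k\le\lfloor\beta_i\rfloor$, and
$$\|D_i^{\lfloor\beta_i\rfloor}f(\cdot+te_i)-D_i^{\lfloor\beta_i\rfloor}f\|_\infty\le\cL_i|t|^{\beta_i-\lfloor\beta_i\rfloor},\qquad t\in\R .$$
We denote by $\Sigma(\beta)=\Sigma_\Delta(\psi,\beta,\cL,\Lambda)$ the set of processes with $\mu\in\cH_d(\beta,\cL)$ which satisfy A1 and A2, and also A3 if $\Delta>0$.
\end{definition}

If $\Delta=0$ we observe $(X_t)_{t\le T}$. If $\Delta\in(0,1]$ we observe $X_0,X_\Delta,\dots,X_{n\Delta}$, with $T=n\Delta$. The empirical mean of a function $f$ is, respectively,
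$$M_T(f)=\frac1T\int_0^Tf(X_s)ds\qquad\text{or}\qquad M_T(f)=\frac1n\sum_{k=0}^{n-1}f(X_{k\Delta}).$$
Let $K$ be a bounded kernel supported in $[-1,1]$, with $\int K=1$ and $\int t^lK(t)dt=0$ for $1\le l\le\max_i\beta_i$. For $h\in(0,1]^d$ we put
$$\mathbb K_h(y)=\prod_{i=1}^d\frac1{h_i}K\Big(\frac{y_i}{h_i}\Big),\qquad \hat\mu_h(x)=M_T(\mathbb K_h(x-\cdot)),\qquad \mu_h=\mathbb K_h*\mu=\E\hat\mu_h .$$

\section{Main results}\label{S: main}
\subsection{Convergence rates for invariant density estimation}
Let $B_h=\{\xi:|\xi_i|\le1/h_i\text{ for all }i\}$ and
$$V_\Delta(h)=\int_{B_h}\Big(\Delta+\frac1{1+\psi(\xi)}\Big)d\xi .$$
This function is non-increasing in each $h_i$. On $(0,1]^d$ it is bounded below by a positive constant which depends only on $\psi$.

\begin{proposition}\label{p: variance}
Suppose that A1 and A2 hold, and also A3 if $\Delta>0$. There is a constant $C_*$, depending only on $\psi$, $\Lambda$ and $K$, such that for all $T$, $x\in Q_1$ and $h\in(0,1]^d$,
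$$\Var(\hat\mu_h(x))\le C_*\,\frac{V_\Delta(h)}T .$$
\end{proposition}

Put $h(r)=(r^{1/\beta_1},\dots,r^{1/\beta_d})$. Equation \eqref{eq: rate} reads $Tr^2=V_\Delta(h(r))$. It has a unique solution $r_T$, since its left side increases with $r$ and its right side decreases. Uniformly in $\Delta$, we have $r_T\to0$ and $r_T^2\ge c/T$. The lower bound for discrete data uses the condition
\begin{equation}\label{eq: D}
\psi(\xi)\le C\Big(1+\sum_{i=1}^d|\xi_i|^{\beta_i}\Big),\qquad\xi\in\R^d .
\end{equation}
It holds for every $\psi$ if $\min_i\beta_i\ge2$.

\begin{theorem}\label{th: minimax}
Fix $\psi$, $\beta$, $\cL$ and $\Lambda$. There are $c,C,T_0>0$ such that the following holds for all $T\ge T_0$, $\Delta\in[0,1]$ and $x\in Q_1$.
\begin{enumerate}
\item[(a)] With $h=h(r_T)$ we have $\sup_{X\in\Sigma(\beta)}\E|\hat\mu_h(x)-\mu(x)|^2\le C\,r_T^2$.
\item[(b)] Suppose that $\Lambda\ge\Lambda_0(\psi,\beta,\cL)$, and that either $\Delta=0$ or \eqref{eq: D} holds. Then
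$$\inf_{\tilde\mu}\ \sup_{X\in\Sigma(\beta)}\E|\tilde\mu(x)-\mu(x)|^2\ge c\,r_T^2,$$
where the infimum is over all estimators. The bound already holds on the reversible processes in $\Sigma(\beta)$ which have covariance $\tilde a\equiv S$ and a jump kernel with $e^{-3}\nu\le J(y,\cdot)\le e^3\nu$ for all $y$.
\end{enumerate}
\end{theorem}

A condition on $\Lambda$ is needed in (b), since the class can otherwise be empty. For $\Delta=0$, the quantity $Tr_T^2$ stays bounded if and only if $\int(1+\psi)^{-1}d\xi<\infty$. This is the criterion for the parametric rate announced in the introduction.

We now solve \eqref{eq: rate} for noise of stable type. Let $\bar\beta$ be the harmonic mean of the $\beta_i$.

\begin{corollary}\label{c: stable}
Let $1+\psi(\xi)\asymp1+\sum_i|\xi_i|^{\alpha_i}$ with $\alpha_i\in(0,2]$. Label the coordinates so that $\beta_1/\alpha_1\le\dots\le\beta_d/\alpha_d$, and put $p_j=\sum_{i\le j}1/\alpha_i$. If $p_d<1$, set $s=\iota=0$. Otherwise let $k$ be the first index with $p_k\ge1$, and set
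$$s=\frac{\alpha_k}{\beta_k}(p_k-1)+\sum_{i>k}\frac1{\beta_i}.$$
In that case set $\iota=1$ if $p_k=1$ and either $k=d$ or $\beta_k/\alpha_k<\beta_{k+1}/\alpha_{k+1}$, and set $\iota=0$ if not. Then
$$r_T^2\asymp\Big(\frac{(\log T)^\iota}T\Big)^{\frac2{2+s}}+\Big(\frac\Delta T\Big)^{\frac{2\bar\beta}{2\bar\beta+d}} .$$
\end{corollary}

Here \eqref{eq: D} means that $\beta_i\ge\alpha_i$ for all $i$, and the last term is the i.i.d.\ rate for $n=T/\Delta$ observations. If all the $\alpha_i$ equal $\alpha\le d$, then $k=\lceil\alpha\rceil$ and $s=(k-\alpha)/\beta_k+\sum_{i>k}1/\beta_i$. For $\alpha=2$ we recover the rates of \cite{AN,Amo,AGmin,AGdisc}. In particular, the logarithm found in \cite{AGmin} when $\beta_2<\beta_3$ occurs because the index of Brownian motion is an integer.

Theorem \ref{th: minimax} also applies to noise without any scaling. If $\psi$ is bounded, a continuous record is worth $T$ independent observations. If $1+\psi(\xi)\asymp\log(2+|\xi|)$, as for variance gamma noise, it is worth $T\log T$ of them.

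For equation \eqref{eq: sde}, the lower bound can be obtained by varying the drift alone.

\begin{proposition}\label{p: drift}
Let $\psi(\xi)=|\xi|^2/2$, $\min_i\beta_i\ge2$ and $a=\gamma=\mathrm{Id}$. Let $F$ be as in Proposition \ref{p: examples}(a), with $\int|z|^2e^{\epsilon_0|z|}F(z)dz<\infty$ for some $\epsilon_0>0$. For $\Lambda$ large enough, consider the solutions of \eqref{eq: sde} in $\Sigma(\beta)$ whose drift satisfies
$$|b|+|\nabla b|\le\Lambda,\qquad y\cdot b(y)\le-|y|/\Lambda\quad\text{for }|y|\ge\Lambda .$$
The lower bounds of Theorem \ref{th: minimax} and of Theorem \ref{th: log} below hold on this subclass in each of the following cases:
\begin{enumerate}
\item[(i)] $\Delta=0$ and $F$ is fixed;
\item[(ii)] $\Delta\in[0,1]$ and $F=0$;
\item[(iii)] $\Delta\in[0,1]$, $F$ is integrable and the L\'evy density ranges over $\{\eta F:0<\eta\le1\}$.
\end{enumerate}
\end{proposition}

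Case (i) closes the gap in \cite{Amo}, and case (ii) answers the question of \cite{AGdisc}. Case (iii) gives the minimax rate for the model of \cite{AG}, with unknown coefficients, at every step $\Delta\le1$.

In the pure jump case, Theorem \ref{th: minimax}(b) concerns processes with an unknown state-dependent jump intensity. We claim no lower bound for an equation driven by a completely known pure jump noise, where a continuous record reveals the drift along the path.

\subsection{Adaptive procedure}\label{S: adaptive}
We now suppose only that $\beta\in[\beta_-,\beta_+]^d$ for given $0<\beta_-\le\beta_+$, and we take the vanishing moments of $K$ up to order $\beta_+$. We combine the median of means \cite{NY} with a selection rule of Goldenshluger--Lepski type \cite{GL}. As in \cite{KLP}, bandwidths are compared through their coordinatewise maximum $h\vee\eta$.

Let $N_T=\lceil T^{1/(\beta_-\wedge1)}\rceil$. The grid of points and the set of candidate bandwidths are
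$$\mathcal X_T=Q_1\cap N_T^{-1}\mathbb Z^d,\qquad \cH_T=\{2^{-j}:0\le j\le\lceil\log_2N_T\rceil\}^d .$$
Put $m=2\lceil c_1\log T\rceil+1$. Let $\ell=T/(2m)$, rounded down to a multiple of $\Delta$ if $\Delta>0$. We compute the kernel estimator on each of the $m$ blocks $[2(j-1)\ell,(2j-1)\ell]$, and we call $\check\mu_h(x)$ the median of the $m$ values. Given a constant $c_2\ge16C_*$, define
$$\sigma(h)=\Big(\frac{c_2V_\Delta(h)}\ell\Big)^{1/2},\qquad A(h,x)=\max_{\eta\in\cH_T}\big(|\check\mu_{h\vee\eta}(x)-\check\mu_\eta(x)|-2\sigma(\eta)\big)_+ .$$
For $x\in\mathcal X_T$, let $\tilde h(x)$ minimize $A(h,x)+2\sigma(h)$ over $\cH_T$. Let $\mu^*(x)$ be the projection of $\check\mu_{\tilde h(x)}(x)$ onto $[0,\Lambda]$. At any other point of $Q_1$ we use the value at a nearest grid point. This estimator uses $\psi$ and $\Lambda$, but neither $\beta$ nor $\cL$.

We write $\bar r_T=\bar r_T(\beta)$ for the solution of \eqref{eq: rate} with $T$ replaced by $T/\log T$.

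\begin{theorem}\label{th: adaptive}
Let $c_1$ be large enough, depending on $d$ and $\beta_-$. For every $\beta\in[\beta_-,\beta_+]^d$ and every $\cL$ there are $C,T_0$ such that, for $T\ge T_0$ and $\Delta\in[0,1]$,
$$\sup_{X\in\Sigma(\beta)}\E\Big[\sup_{x\in Q_1}|\mu^*(x)-\mu(x)|^2\Big]\le C\,\bar r_T^2 .$$
\end{theorem}

\begin{theorem}\label{th: log}
Let $\tau>0$ and $\beta,\beta'\in(0,\infty)^d$, and let $\Lambda$ be large enough. Suppose that $\Delta=0$ or that \eqref{eq: D} holds for $\beta$. There are $c,T_0>0$ such that the following holds for $T\ge T_0$, with $\bar r_T=\bar r_T(\beta)$.
\begin{enumerate}
\item[(a)] If $\bar r_T^2\ge T^{\tau-1}\log T$, then $\inf_{\tilde\mu}\sup_{X\in\Sigma(\beta)}\E\big[\sup_{x\in Q_1}|\tilde\mu(x)-\mu(x)|^2\big]\ge c\,\bar r_T^2$.
\item[(b)] Let $x\in Q_1$. Any estimator with $\sup_{X\in\Sigma(\beta')}\E|\tilde\mu(x)-\mu(x)|^2\le T^{-\tau}\bar r_T^2$ satisfies
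$$\sup_{X\in\Sigma(\beta)}\E|\tilde\mu(x)-\mu(x)|^2\ge c\,\bar r_T^2 .$$
\end{enumerate}
\end{theorem}

Part (a) applies whenever $s>0$ in Corollary \ref{c: stable}. For example, take a continuously observed jump diffusion with $d\ge3$ and $\beta_1\le\beta_2<\beta_3\le\dots\le\beta_d$. Its minimax squared sup-norm risk is $((\log T)^2/T)^{2/(2+s)}$ with $s=\sum_{i\ge3}1/\beta_i$, and $\mu^*$ attains it. Part (b) is the phenomenon of Lepski \cite{Lep} and of Brown and Low \cite{BL}: an estimator which is polynomially better on one class must pay the logarithm on the other.

\section{Proof of the convergence rates}\label{S: upper}
\subsection{Proof of Proposition \ref{p: variance}}
\begin{proof}
Put $\cA_\Delta=(P_\Delta-I)/\Delta$ for $\Delta>0$ and $\cA_0=\cA$. Let $\cE_\Delta(u)=-\langle\cA_\Delta u,u\rangle_\mu$.

\smallskip\noindent\textit{Step 1: a dual bound.} Let $f\in L^2(\mu)$ satisfy
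\begin{equation}\label{eq: dual}
|\langle f,u\rangle_\mu|\le H\,\cE_\Delta(u)^{1/2}\qquad\text{for all }u\in\mathrm{Dom}(\cA).
\end{equation}
We recall from \cite{KV,KLO} why this implies $\E[M_T(f)^2]\le25H^2/T$. If $\Delta>0$, \eqref{eq: dual} extends to all $u\in L^2(\mu)$ by density. Take $u=(T^{-1}-\cA_\Delta)^{-1}f$. Then $T^{-1}\|u\|_\mu^2+\cE_\Delta(u)\le H\cE_\Delta(u)^{1/2}$, so $\cE_\Delta(u)\le H^2$ and $\|u\|^2_\mu\le TH^2$. Moreover
$$T\,M_T(f)=M_T(u)+u(X_0)-u(X_T)+N_T,$$
where $N$ is the Dynkin martingale of $u$, in continuous or discrete time. It satisfies $\E N_T^2\le2T\cE_\Delta(u)$. The right side therefore has $L^2$ norm at most $(3+\sqrt2)\sqrt T H$.

\smallskip\noindent\textit{Step 2: local coercivity.} Let $\zeta\in C_c^\infty$ be supported in $Q_5$. Let $\varrho$ be a bounded probability density supported in $Q_6$, and write $\varrho(u)=\int\varrho u\,dx$. For $v\in C^2_b$, the function $\Gamma(\zeta v)$ vanishes outside $Q_6$ and is at most $C(\Gamma(v)+v^2)$. We take $v=u-\varrho(u)$ and use Lemma \ref{l: poincare} and A1. This gives
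\begin{equation}\label{eq: coercive}
\|\zeta\,(u-\varrho(u))\|_\psi^2\le C\,\cE(u)
\end{equation}
for $u\in\mathcal C$, where $C$ depends only on $\psi,\Lambda,\zeta$ and $\|\varrho\|_\infty$. Since $\mathcal C$ is a core, \eqref{eq: coercive} and A3 extend to all $u\in\mathrm{Dom}(\cA)$. By mollification, A3 also extends to all $\varphi$ which vanish outside $Q_3$ and have $\|\varphi\|_\psi<\infty$.

From now on, $\chi$ is a smooth function with $1_{Q_2}\le\chi\le1_{Q_3}$, and $\rho$ is a smooth probability density supported in $Q_2$.

\smallskip\noindent\textit{Step 3: the effect of sampling.} Let $\Delta>0$ and $u\in\mathrm{Dom}(\cA)$. Put $u_s=P_su$ and $\bar u=\Delta^{-1}\int_0^\Delta u_s\,ds$. We claim that
\begin{equation}\label{eq: split}
\cE(\bar u)\le\cE_\Delta(u),\qquad\int_{Q_2}(u-\bar u)^2dx\le C\Delta\,\cE_\Delta(u).
\end{equation}
Define $D\ge0$ by
$$D^2=\frac1\Delta\int_0^\Delta\cE(u_s)ds=\frac{\|u\|_\mu^2-\|P_\Delta u\|_\mu^2}{2\Delta}=\cE_\Delta(u)-\frac{\|u-P_\Delta u\|_\mu^2}{2\Delta}.$$
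By convexity $\cE(\bar u)\le D^2\le\cE_\Delta(u)$, which is the first claim.

For the second we localize the trace argument of \cite{LM}. Let $y_s=u_s-\bar u$. This is an average of the differences $u_s-u_t=\int_t^s\cA u_v\,dv$, so A3 gives
\begin{equation}\label{eq: weak}
\Big|\int\varphi\,y_s\,w\,dx\Big|\le\Lambda\Delta D\,\|\varphi\|_\psi,\qquad 0\le s\le\Delta .
\end{equation}
Taking $\varphi=\rho$, we get $|\varrho(y_s)|\le C\Delta D$ for the density $\varrho=\rho w/\int\rho w$. By \eqref{eq: coercive} and $\Delta\le1$, it follows that $\|\chi y_s\|_\psi\le C(\cE(u_s)^{1/2}+D)$. Hence
$$\int_0^\Delta\|\chi y_s\|_\psi^2\,ds\le C\Delta D^2 .$$
Let $\theta(s)=\int\chi\,y_s^2\,w\,dx$. Using \eqref{eq: weak} and A3 with $\varphi=\chi y_s$, we obtain
$$\theta(s)\le\Lambda\Delta D\|\chi y_s\|_\psi,\qquad|\theta'(s)|=2\Big|\int\chi y_s\,(\cA u_s)\,w\,dx\Big|\le2\Lambda\cE(u_s)^{1/2}\|\chi y_s\|_\psi .$$
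By the Cauchy--Schwarz inequality, $\theta(0)\le\Delta^{-1}\int_0^\Delta\theta+\int_0^\Delta|\theta'|\le C\Delta D^2$. This proves \eqref{eq: split}. For $\Delta=0$, \eqref{eq: split} holds trivially with $\bar u=u$.

\smallskip\noindent\textit{Step 4: conclusion.} Let $f=\mathbb K_h(x-\cdot)$, which is supported in $Q_2$, and write
$$f=f_0+\mu_h(x)\,\rho/\mu .$$
The last term is bounded by a constant. By A2 and $\Delta\le1$, its empirical mean has variance at most $C/T\le CV_\Delta(h)/T$.

The function $f_0$ is supported in $Q_2$ and satisfies $\|f_0\|_2^2\le C/\prod_ih_i$. Since $\mu_h(x)=\int f\mu\,dx$ and $\chi=1$ on $Q_2$,
$$\langle f_0,\bar u\rangle_\mu=\int f\mu\,\chi\,(\bar u-\rho(\bar u))\,dx .$$
Therefore \eqref{eq: coercive} and \eqref{eq: split} give
$$|\langle f_0,u\rangle_\mu|\le|\langle f_0,\bar u\rangle_\mu|+|\langle f_0,u-\bar u\rangle_\mu|\le C\Big(\|f\mu\|_{-\psi}+\Big(\frac\Delta{\prod_ih_i}\Big)^{1/2}\Big)\cE_\Delta(u)^{1/2}.$$
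We have $\|v\|_{-\psi}^2=\int v\,(1-\cG)^{-1}v\,dx$, and the resolvent preserves positivity. Hence $|v|\le v'$ implies $\|v\|_{-\psi}\le\|v'\|_{-\psi}$. Now
$$|f\mu|(y)\le C\prod_i\frac1{h_i}\Phi\Big(\frac{x_i-y_i}{h_i}\Big),\qquad\Phi(t)=\Big(\frac{\sin(t/2)}{t/2}\Big)^2 .$$
The Fourier transform of the right side is bounded by a constant and supported in $B_h$. So $\|f\mu\|^2_{-\psi}\le C\int_{B_h}(1+\psi)^{-1}d\xi$. Thus $f_0$ satisfies \eqref{eq: dual} with $H^2=CV_\Delta(h)$, and Step 1 ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th: minimax}(a)}
\begin{proof}
By Taylor's formula, smoothing $\mu$ in the $i$-th variable with bandwidth $t$ changes it by at most $Ct^{\beta_i}$ in sup-norm. Changing one coordinate of the bandwidth at a time, we get
\begin{equation}\label{eq: bias}
\|\mu_h-\mu\|_\infty\le C\sum_ih_i^{\beta_i},\qquad\|\mu_{h\vee\eta}-\mu_\eta\|_\infty\le C\sum_ih_i^{\beta_i}.
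\end{equation}
In the second bound, only the coordinates with $\eta_i<h_i$ contribute. For $h=h(r_T)$ the bias is at most $Cr_T$. By Proposition \ref{p: variance}, the variance is at most $C_*r_T^2$.
\end{proof}

\subsection{Proof of Corollary \ref{c: stable}}
\begin{proof}
Let $h=h(r)$ and $t_i=r^{\alpha_i/\beta_i}$, so that $t_1\le\dots\le t_d\le t_{d+1}:=1$. Put also $t_0=p_0=0$. Then
$$V_0(h)\asymp\int_0^\infty e^{-t}\prod_i\Big(\int_{|\xi_i|\le1/h_i}e^{-t|\xi_i|^{\alpha_i}}d\xi_i\Big)dt\asymp\int_0^1t\prod_i(t\vee t_i)^{-1/\alpha_i}\,\frac{dt}t .$$
On $[t_j,t_{j+1}]$, the function integrated against $dt/t$ is proportional to $t^{1-p_j}$. If $p_d<1$, the integral is of order one. Otherwise this function is largest at $t_k$, where it equals $r^{-s}$. It decays like a power on both sides of $t_k$, except that it is constant on $[t_k,t_{k+1}]$ when $p_k=1$. Hence $V_0(h(r))\asymp r^{-s}(\log(1/r))^\iota$ as $r\to0$.

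The remaining part of $V_\Delta(h(r))$ is $2^d\Delta r^{-d/\bar\beta}$. By monotonicity, $r_T$ is comparable to the larger of the two solutions obtained by keeping only one of the two parts.
\end{proof}

\section{Proof of the lower bounds}\label{S: lower}
Let $\bM$ be the $\sigma$-finite measure on paths under which $X=x+L$, with $x$ distributed according to the Lebesgue measure. It is stationary and invariant under time reversal. Conditional expectations under $\bM$ are denoted by $\bE[\,\cdot\mid\cdot\,]$.

\subsection{A family of reversible processes}
For $\kappa\in(0,1]$, let $g_0(x)$ be the multiple of $\exp(-\sqrt{1+\kappa^2|x|^2})$ for which $\mu_0=g_0^2$ is a probability density. We call $\phi:\R^d\to\R$ \emph{admissible} if $\|\phi\|_\infty\le1$ and all its derivatives, of order zero and higher, are bounded and square integrable. For such $\phi$ we set
$$Z_\phi=\int e^{2\phi}\mu_0\,dx,\qquad g_\phi=Z_\phi^{-1/2}g_0e^\phi,\qquad\mu_\phi=g_\phi^2,\qquad U_\phi=\frac{\cG g_\phi}{g_\phi}.$$
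The function $U_\phi$ is bounded, because the jumps of $L$ are bounded. So $g_\phi(X_t)\exp(-\int_0^tU_\phi(X_s)ds)$ is a martingale when $X=x+L$, and
\begin{equation}\label{eq: law}
d\PP_\phi=g_\phi(X_0)\,g_\phi(X_T)\exp\Big(-\int_0^TU_\phi(X_s)ds\Big)\,d\bM
\end{equation}
is the law on $[0,T]$ of a stationary reversible Markov process $X^\phi$ with invariant density $\mu_\phi$.

Write $g=g_\phi$. The generator of $X^\phi$ is $u\mapsto g^{-1}(\cG-U_\phi)(gu)$, and $C_c^\infty$ is a core because $U_\phi$ is bounded. The covariance is $S$ and the jump kernel is $\frac{g(x+z)}{g(x)}\nu(dz)$, where the ratio lies in $[e^{-3},e^3]$. The energy \eqref{eq: energy} of $X^\phi$ therefore satisfies, for smooth $u$ with bounded derivatives,
\begin{equation}\label{eq: gs}
\cE^\phi(u)=\int\big(\Gamma(gu)+U_\phi\,g^2u^2\big)dx\ \asymp\ \int\Gamma(u)\,\mu_0\,dx ,
\end{equation}
with absolute constants.

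\begin{lemma}\label{l: family}
There is $\Lambda_0=\Lambda_0(\psi,\kappa)$ such that $X^\phi$ satisfies A1--A3 with $\Lambda=\Lambda_0$ for every admissible $\phi$. Moreover $\Var_{\mu_\phi}(u)\le\Lambda_0\,\cE^\phi(u)$ for $u\in C_c^\infty$.
\end{lemma}
\begin{proof}
A1 follows from \eqref{eq: gs}. So does A3, with $w=\mu_\phi$, by reversibility. For the Poincar\'e inequality we use a Lyapunov argument in the spirit of \cite{BCG}. As $|x|\to\infty$, dominated convergence gives $U_0(x)-\Psi(\kappa x/|x|)\to0$, where
$$\Psi(\vartheta)=\tfrac12\,\vartheta\cdot S\vartheta+\int(\cosh\vartheta\cdot z-1)\,\nu(dz).$$
By A0, $L$ does not live in a hyperplane, so $\Psi(\vartheta)>0$ for $\vartheta\ne0$. Hence $U_0\ge c-C1_{Q_R}$ for some $R$. Let $u_R$ be the average of $u$ on $Q_R$. Applying \eqref{eq: gs} to $u-u_R$, and then Lemma \ref{l: poincare}, we get
$$c\int(u-u_R)^2\mu_0\,dx\le\cE^0(u)+C\int_{Q_R}(u-u_R)^2dx\le C\,\cE^0(u).$$
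The inequality passes to $X^\phi$, because $\mu_\phi\asymp\mu_0$ and $\cE^\phi\asymp\cE^0$. It implies exponential decay of the semigroup on the centred functions of $L^2(\mu_\phi)$, and hence A2.
\end{proof}

\subsection{An inequality for L\'evy bridges}
\begin{lemma}\label{l: bridge}
For every $t\in(0,1]$ and $f\in L^2(\R^d)$,
$$\Big\|\,\bE\Big[\int_0^tf(X_s)ds\,\Big|\,X_0,X_t\Big]\Big\|_{L^2(\bM)}\le5\,\|(1-\cG)^{-1}f\|_2 .$$
\end{lemma}
Without the conditioning, the integral is of size $\sqrt t\,\|f\|_{-\psi}$ for rapidly oscillating $f$. Conditioning on the endpoints thus doubles the power of $(1+\psi)^{-1}$. The reason is that the endpoints do not reveal the times at which the jumps occur.

\begin{proof}
We first show that, for $v\in[0,1]$,
\begin{equation}\label{eq: char}
\big\|\,\E[e^{i\xi\cdot L_{vt}}\mid L_t]\,\big\|_{L^2}\le e^{-v(1-v)t\psi(\xi)}.
\end{equation}
Fix $\eta>0$ and write $L=L^1+L^2+L^3$ as a sum of independent processes. Here $L^1$ is the Gaussian part, $L^2$ is the compound Poisson process of the jumps larger than $\eta$, and $L^3$ is the remainder. On $[0,t]$ we represent $L^2$ by a Poisson number of i.i.d.\ jumps $z_k$, placed at independent uniform times.

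Let $\mathcal F$ be generated by $L^1_t$, by the number and the sizes of the $z_k$, and by the whole path $L^3$. Then $L_t$ is $\mathcal F$-measurable. Given $\mathcal F$, the vector $L^1_{vt}$ is Gaussian with covariance $v(1-v)tS$, and each $z_k$ occurs before time $vt$ with probability $v$, independently. Therefore
$$\big|\E[e^{i\xi\cdot L_{vt}}\mid\mathcal F]\big|^2=e^{-v(1-v)t\,\xi\cdot S\xi}\prod_k\big|1-v+ve^{i\xi\cdot z_k}\big|^2 .$$
Each factor of the product equals $1-2v(1-v)(1-\cos\xi\cdot z_k)$. So the product has expectation
$$\exp\Big(-2v(1-v)t\int_{|z|>\eta}(1-\cos\xi\cdot z)\,\nu(dz)\Big).$$
Jensen's inequality and the limit $\eta\to0$ give \eqref{eq: char}.

Let $Y(\xi)=\E[\int_0^te^{i\xi\cdot L_s}ds\mid L_t]$. By \eqref{eq: char} and Minkowski's inequality,
$$\|Y(\xi)\|_{L^2}\le t\int_0^1e^{-v(1-v)t\psi(\xi)}dv\le\min\Big(1,\frac4{\psi(\xi)}\Big)\le\frac5{1+\psi(\xi)} .$$
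For a Schwartz function $f$, the map $x\mapsto\E[\int_0^tf(x+L_s)ds\mid L_t]$ has Fourier transform $\hat fY$. Plancherel's formula gives the result, and the general case follows by density.
\end{proof}

\subsection{Bounds on the Kullback--Leibler divergence}
Let $\KL_\Delta(\phi)$ be the Kullback--Leibler divergence of the law of the observations under $\PP_\phi$ from their law under $\PP_0$.

\begin{proposition}\label{p: KL}
Let $\phi$ be admissible.
\begin{enumerate}
\item[(a)] For every $\Delta\in[0,1]$ we have $\KL_\Delta(\phi)\le4+CT\|\phi\|_\psi^2$.
\item[(b)] If $\Delta\in(0,1]$ and $\|\cG\phi\|_\infty+\|\Gamma(\phi)\|_\infty\le C_1$, then $\KL_\Delta(\phi)\le Cn\|\phi\|_2^2$, where $C$ depends only on $\psi,\kappa$ and $C_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Sampling can only decrease the divergence, so we may take $\Delta=0$. We have $\int U_\phi g_\phi^2\,dx=-\int\Gamma(g_\phi)dx$. Hence \eqref{eq: law} and \eqref{eq: gs} give
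$$\KL_0(\phi)=\int\mu_\phi\log\frac{\mu_\phi}{\mu_0}\,dx+T\int(U_0-U_\phi)g_\phi^2\,dx=\int\mu_\phi\log\frac{\mu_\phi}{\mu_0}\,dx+T\,\cE^0\Big(\frac{g_\phi}{g_0}\Big).$$
The first term is at most $4$. The second is at most $CT\int\Gamma(\phi)dx$.

\smallskip
(b) For $\theta\in[0,1]$ we abbreviate $g=g_{\theta\phi}$ and $U=U_{\theta\phi}$, and a dot denotes $\partial_\theta$. Let $G=\log g$. Its increments over $|z|\le1$ are bounded by $3$, and $\cG G$ and $\Gamma(G)$ are bounded. We have
$$e^{\mp G}\cG e^{\pm G}=\pm\cG G+\tfrac12\nabla G\cdot S\nabla G+\int\big(e^{\pm(G(x+z)-G(x))}-1\mp(G(x+z)-G(x))\big)\nu(dz),$$
and $g^{-2}\Gamma(g)+g^2\Gamma(1/g)\le C\,\Gamma(G)$. Consequently
\begin{equation}\label{eq: bounded}
|U|+|g\,\cG(1/g)|+g^2\,\Gamma(1/g)\le C\qquad\text{uniformly in }\theta .
\end{equation}

\noindent\textit{Step 1: the derivative of the potential.} The function
$$\dot U=g^{-1}\cG(g\phi)-U\phi=\cG\phi+2g^{-1}\Gamma(g,\phi)$$
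is bounded and belongs to $L^2(\R^d)$. For $u\in C_c^\infty$, the symmetry of $\cG$ and the product rule give
$$\int\dot U u\,dx=\int\phi\,\big(g\,\cG(u/g)-Uu\big)dx=\int\phi\,\big(\cG u+u\,g\,\cG(1/g)+2g\,\Gamma(u,1/g)-Uu\big)dx .$$
We use \eqref{eq: bounded} and $|\Gamma(u,1/g)|^2\le\Gamma(u)\Gamma(1/g)$. The right side is then at most $C\|\phi\|_2\|(1-\cG)u\|_2$ in absolute value. Since $(1-\cG)C_c^\infty$ is dense in $L^2(\R^d)$, we get
\begin{equation}\label{eq: Udot}
\|(1-\cG)^{-1}\dot U\|_2\le C\|\phi\|_2 .
\end{equation}

\noindent\textit{Step 2: removing the Feynman--Kac weight.} Put $I=\int_0^\Delta\dot U(X_s)ds$ and
$$\Xi=\bE\Big[I\exp\Big(-\int_0^\Delta U(X_s)ds\Big)\,\Big|\,X_0,X_\Delta\Big].$$
We expand the exponential. The idea, borrowed from exact simulation \cite{BPR}, is that each term depends on the path only through finitely many points. We obtain
$$\Xi=\sum_{k\ge0}(-1)^k\int_{0<s_1<\dots<s_k<\Delta}\bE\Big[I\prod_{j=1}^kU(X_{s_j})\,\Big|\,X_0,X_\Delta\Big]ds_1\cdots ds_k .$$
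Fix the times, and put $s_0=0$ and $s_{k+1}=\Delta$. By the Markov property,
$$\bE[I\mid X_{s_0},\dots,X_{s_{k+1}}]=\sum_{j=0}^k\bE\Big[\int_{s_j}^{s_{j+1}}\dot U(X_s)ds\,\Big|\,X_{s_j},X_{s_{j+1}}\Big].$$
By stationarity, Lemma \ref{l: bridge} and \eqref{eq: Udot}, this has $L^2(\bM)$ norm at most $C(k+1)\|\phi\|_2$. Conditioning first on $X_{s_0},\dots,X_{s_{k+1}}$ in each term of the series, we conclude that
\begin{equation}\label{eq: Xi}
\|\Xi\|_{L^2(\bM)}\le C\sum_{k\ge0}\frac{(k+1)(\Delta\|U\|_\infty)^k}{k!}\,\|\phi\|_2\le C\|\phi\|_2 .
\end{equation}

\noindent\textit{Step 3: conclusion.} Let $\Pi_\theta$ be the law of $(X_0,X_\Delta)$ under $\PP_{\theta\phi}$. Its density with respect to the image of $\bM$ is
$$q_\theta=g(X_0)g(X_\Delta)\,\bE\Big[\exp\Big(-\int_0^\Delta U(X_s)ds\Big)\,\Big|\,X_0,X_\Delta\Big].$$
By \eqref{eq: bounded}, $q_\theta\asymp g_0(X_0)g_0(X_\Delta)$ uniformly in $\theta$ and $\Delta$. Its derivative is
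$$\dot q_\theta=q_\theta\Big(\phi(X_0)+\phi(X_\Delta)-2\int\phi\,\mu_{\theta\phi}\,dx\Big)-g(X_0)g(X_\Delta)\,\Xi .$$
Both marginals of $\Pi_\theta$ equal $\mu_{\theta\phi}$, which is bounded. Together with \eqref{eq: Xi}, this gives $\int\dot q_\theta^2/q_0\,d\bM\le C\|\phi\|_2^2$. Therefore
$$\KL(\Pi_1\,|\,\Pi_0)\le\int\frac{(q_1-q_0)^2}{q_0}\,d\bM\le\int_0^1\!\int\frac{\dot q_\theta^2}{q_0}\,d\bM\,d\theta\le C\|\phi\|_2^2 .$$
The chain rule for stationary Markov chains gives
$$\KL_\Delta(\phi)=n\,\KL(\Pi_1\,|\,\Pi_0)-(n-1)\,\KL(\mu_\phi\,|\,\mu_0)\le Cn\|\phi\|_2^2 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{th: minimax}(b)}
Let $r,\delta\in(0,1]$, and put $h=h(r)$, $\epsilon=\delta r$ and $V=V_\Delta(h)$. Let $\omega$ be whichever of the two functions $(1+\psi)^{-1}$ and $\Delta$ has the larger integral over $B_h$. This integral $I_\omega$ is at least $V/2$. For $x\in Q_1$ we define
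$$\phi_x(y)=\frac\epsilon{I_\omega}\int_{B_h}\cos(\xi\cdot(y-x))\,\omega(\xi)\,d\xi .$$
This function is admissible. Since $\omega\le1$, it satisfies
\begin{equation}\label{eq: phi}
\phi_x(x)=\epsilon,\qquad\|D_i^k\phi_x\|_\infty\le\epsilon\,h_i^{-k}\quad(k\ge0),\qquad\|\phi_x\|_2^2\le2(2\pi)^d\,\frac{\epsilon^2}V .
\end{equation}

\begin{lemma}\label{l: hyp}
Suppose that $\Delta=0$ or that \eqref{eq: D} holds. Let $\kappa$ be small enough, then let $\Lambda\ge\Lambda_0(\psi,\kappa)$ and let $\delta$ be small enough. For all $r\in(0,1]$ and $x\in Q_1$, the processes $X^0$ and $X^{\phi_x}$ belong to $\Sigma(\beta)$, and
$$|\log Z_{\phi_x}|\le\frac\epsilon2,\qquad\mu_{\phi_x}(x)-\mu_0(x)\ge c\,\epsilon,\qquad\KL_\Delta(\phi_x)\le4+C\delta^2\,\frac{Tr^2}V ,$$
where $c$ and $C$ do not depend on $\delta$.
\end{lemma}
\begin{proof}
Write $\phi=\phi_x$. The derivatives of $\mu_0$ of any fixed order are $O(\kappa^d)$, so $\mu_0\in\cH_d(\beta,\cL/2)$ for small $\kappa$. We have $\|\mu_0\|_2=C\kappa^{d/2}$, and $V$ is bounded below. Hence, for small $\kappa$,
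$$|Z_\phi-1|\le e^2\|\mu_0\|_2\|\phi\|_2\le\epsilon/4 .$$
It follows that $|\log Z_\phi|\le\epsilon/2$ and $\log(\mu_\phi/\mu_0)(x)=2\epsilon-\log Z_\phi\ge\epsilon$. This gives the first two inequalities.

By \eqref{eq: phi} and the chain and product rules,
$$\|D_i^k(\mu_\phi-\mu_0)\|_\infty\le C\epsilon h_i^{-k}=C\delta h_i^{\beta_i-k},\qquad k\le\lfloor\beta_i\rfloor+1 .$$
For $k=\lfloor\beta_i\rfloor$, the increment of $D_i^k(\mu_\phi-\mu_0)$ along $te_i$ is thus at most
$$C\delta h_i^{\beta_i-k}\min(1,|t|/h_i)\le C\delta|t|^{\beta_i-k}.$$
So $\mu_\phi\in\cH_d(\beta,\cL)$ for small $\delta$, and Lemma \ref{l: family} shows that $X^0,X^\phi\in\Sigma(\beta)$.

If $\omega=(1+\psi)^{-1}$, then $\|\phi\|_\psi^2=(2\pi)^d\epsilon^2/I_\omega$, and we apply Proposition \ref{p: KL}(a). If $\omega=\Delta$, then $n\|\phi\|_2^2=(2\pi)^dT\epsilon^2/I_\omega$. In this case \eqref{eq: D} gives $\psi\le C/r$ on $B_h$. The Fourier representation of $\phi$ then yields
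$$\|\cG\phi\|_\infty\le\epsilon\sup_{B_h}\psi\le C,\qquad\|\Gamma(\phi)\|_\infty\le\epsilon^2\sup_{B_h}\psi\le C,$$
and we apply Proposition \ref{p: KL}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: minimax}(b)]
Take $r=r_T$, so that $Tr^2=V$. The processes $X^0$ and $X^{\phi_x}$ belong to the class. Their densities at $x$ differ by at least $c\delta r_T$, and the divergence between the laws of the observations is bounded. The two-point method \cite[Theorem 2.2]{Tsy} gives the result.
\end{proof}

\section{Proof of the adaptive procedure}\label{S: adaptive proof}
\subsection{Proof of Theorem \ref{th: adaptive}}
\begin{proof}
For large $T$ we have $\ell\asymp T/\log T$. Fix $h\in\cH_T$ and $x\in\mathcal X_T$. By Proposition \ref{p: variance} and Chebyshev's inequality, the estimator computed on one block differs from $\mu_h(x)$ by more than $\sigma(h)$ with probability at most $1/16$. For the median to do so, this must happen on more than half of the blocks.

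The blocks are at distance $\ell$ from each other. By A2 and the Markov property, the probability of an intersection of such events exceeds the product of their probabilities by at most $m\Lambda e^{-\ell/\Lambda}$. Summing over the subsets of blocks, we get for large $T$
$$\PP\big(|\check\mu_h(x)-\mu_h(x)|>\sigma(h)\big)\le2^m\big(16^{-m/2}+m\Lambda e^{-\ell/\Lambda}\big)\le2^{1-m}.$$
The number of pairs $(h,x)$ is polynomial in $T$. So, if $c_1$ is large enough, the event $\Omega$ on which $|\check\mu_h(x)-\mu_h(x)|\le\sigma(h)$ for all pairs has probability at least $1-1/T$.

Since $1/T\le\bar r_T\le1$ for large $T$, there is $h\in\cH_T$ with $\bar r_T^{1/\beta_i}\le h_i\le2\bar r_T^{1/\beta_i}$ for all $i$. By the monotonicity of $V_\Delta$ we have $\sigma(h)\le C\bar r_T$ and $\sigma(h\vee\eta)\le\sigma(\eta)$. Hence, on $\Omega$, \eqref{eq: bias} gives
$$A(h,x)\le\max_\eta|\mu_{h\vee\eta}(x)-\mu_\eta(x)|\le C\bar r_T .$$
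We insert $\check\mu_{h\vee\tilde h}(x)$ and use the definition of $\tilde h=\tilde h(x)$:
$$|\check\mu_{\tilde h}(x)-\check\mu_h(x)|\le A(h,x)+2\sigma(\tilde h)+A(\tilde h,x)+2\sigma(h)\le2A(h,x)+4\sigma(h).$$
Also $|\check\mu_h(x)-\mu(x)|\le\sigma(h)+C\bar r_T$ on $\Omega$. Thus $|\mu^*-\mu|\le C\bar r_T$ on $\mathcal X_T$, and $\mu$ varies by at most $C/T$ over a cell of the grid. Outside $\Omega$ the error is at most $\Lambda$, which contributes at most $\Lambda^2/T\le C\bar r_T^2$ to the risk.
\end{proof}

\subsection{Proof of Theorem \ref{th: log}}
\begin{proof}
We use Lemma \ref{l: hyp} with $r=\bar r_T$. Then $Tr^2=V\log T$, so $\KL_\Delta(\phi_x)\le4+C\delta^2\log T$.

(a) Here $V\ge T^\tau$. By \eqref{eq: phi}, the symmetric set $\{y:|\phi_x(x+y)|>\epsilon/4\}$, which does not depend on $x$, has measure at most $C/V$. We can therefore choose, one after another, points $x_1,\dots,x_M\in Q_1$ with $M\ge cT^\tau$ and $|\phi_{x_k}(x_j)|\le\epsilon/4$ for $j\ne k$. For such $j,k$,
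$$\log\mu_{\phi_{x_j}}(x_j)-\log\mu_{\phi_{x_k}}(x_j)\ge2\epsilon-\frac\epsilon2-\epsilon=\frac\epsilon2 .$$
So the densities $\mu_0,\mu_{\phi_{x_1}},\dots,\mu_{\phi_{x_M}}$ are at mutual distance at least $c\epsilon$ in sup-norm on $Q_1$. For small $\delta$ and large $T$, all the divergences from $\PP_0$ are at most $\frac1{10}\log M$. We conclude by \cite[Theorem 2.5]{Tsy}.

(b) Take $\kappa$ so small that $X^0$ also belongs to $\Sigma(\beta')$. Let $\varsigma=\mu_{\phi_x}(x)-\mu_0(x)\ge c\delta\bar r_T$, and let $E=\{|\tilde\mu(x)-\mu_0(x)|\ge\varsigma/2\}$. The assumption gives $\PP_0(E)\le C\delta^{-2}T^{-\tau}$. On the other hand,
$$\PP_{\phi_x}(E)\log\frac1{\PP_0(E)}\le\KL_\Delta(\phi_x)+\log2 .$$
For small $\delta$ and large $T$, this forces $\PP_{\phi_x}(E)\le1/2$. Outside $E$ we have $|\tilde\mu(x)-\mu_{\phi_x}(x)|\ge\varsigma/2$. The risk under $\PP_{\phi_x}$ is therefore at least $\varsigma^2/8$.
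\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l: poincare}}
\begin{proof}
Let $q_{t,M}=\PP(L_t\in\cdot\,,\ \sup_{s\le t}|L_s|\le M)$. By A0, for some $t$ and $M$ this symmetric measure dominates $f(z)dz$, where $f\ge0$ is bounded and has positive integral. Then $q_{t,M}*q_{t,M}$ dominates a multiple of the Lebesgue measure near the origin. Since $q_{kt,kM}\ge q_{t,M}^{*k}$, we may increase $t$ and $M$ so that $q_{t,M}\ge c\,dz$ on $Q_{2R}$.

Put $R'=R+M$, and let $E$ be the set of paths which stay in $Q_{R'}$ during $[0,t]$. Then
$$\int_{Q_R}\int_{Q_R}(u(x)-u(y))^2dx\,dy\le C\int_E(u(X_t)-u(X_0))^2d\bM .$$
We now use the forward-backward decomposition of \cite{LZ}. Let $N_t=u(X_t)-u(X_0)-\int_0^t\cG u(X_s)ds$, and let $N^\leftarrow_t$ be the same functional of the reversed path. Then $2(u(X_t)-u(X_0))=N_t-N^\leftarrow_t$. Both $\bM$ and $E$ are invariant under reversal, so the last integral is at most $\int_EN_t^2\,d\bM$. On $E$ we have $N_t=N_{t\wedge\sigma}$, where $\sigma$ is the exit time from $Q_{R'}$. Finally,
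$$\int N_{t\wedge\sigma}^2\,d\bM=2\int\!\int_0^{t\wedge\sigma}\Gamma(u)(X_s)\,ds\,d\bM\le2t\int_{Q_{R'}}\Gamma(u)\,dx .\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{p: examples}}
\begin{proof}
(a) Let $\eta>0$ be small. For $|z|\le\eta$ and $s\in[0,1]$, the map $\Phi_{s,z}(x)=x+s\gamma(x)z$ is bi-Lipschitz, and
$$|\Phi_{s,z}(x)-x|+|\det\nabla\Phi_{s,z}(x)-1|\le C|z|\le1/2 .$$
Write $\cA=\cA_c+\cA_{\le}+\cA_>$, separating the diffusion part, the jumps with $|z|\le\eta$ and the other jumps.

\smallskip\noindent\textit{The core.} Taylor's formula and the change of variables $\Phi_{s,z}$ give
$$\|\cA_\le u\|_2\le C\|u\|_{H^2}\int_{|z|\le\eta}|z|^2F(z)dz .$$
The integral part of $\cA_>$ has a kernel bounded by $C_\eta(1+|x-y|)^{-d-\alpha}$, so $\|\cA_>u\|_2\le C_\eta\|u\|_{H^1}$. For large $\lambda$, the operator $\lambda-\cA_c:H^2\to L^2$ is bijective, with
$$\|u\|_{H^2}+\lambda^{1/2}\|u\|_{H^1}\le C\|(\lambda-\cA_c)u\|_2 ;$$
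see \cite[Chapter 1]{Kry}. Taking $\eta$ small and then $\lambda$ large, we see that $\lambda-\cA:H^2\to L^2$ is bijective as well. Hence $(\lambda-\cA)C_c^\infty$ is dense in $L^2(\R^d)$. It is also dense in $L^2(\mu)$, because $\mu$ is bounded. So $C_c^\infty$ is a core, and A1 follows from \eqref{eq: energy}.

\smallskip\noindent\textit{Assumption A3.} We take $w=1$. Let $\varphi$ be supported in $Q_4$, and note that $\|\varphi\|_\psi\asymp\|\varphi\|_{H^1}$. One integration by parts bounds $|\int\varphi\,\cA_cu|$ by $C\|\varphi\|_{H^1}\|\nabla u\|_{L^2(Q_4)}$. The compensator in $\cA_>$ is a bounded drift. The rest of $\int\varphi\,\cA_>u$ is at most $C\|\varphi\|_2\cE(u)^{1/2}$ in absolute value, by the Cauchy--Schwarz inequality and \eqref{eq: energy}.

For the small jumps, put $v_z=\varphi\,\gamma z$. Then
$$\int\varphi\,\cA_\le u\,dx=\int_{|z|\le\eta}\int_0^1\!\int\nabla u\cdot\big(v_z\circ\Phi_{s,z}^{-1}\;|\det\nabla\Phi_{s,z}^{-1}|-v_z\big)\,dy\,ds\,F(z)dz .$$
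The bracket is supported in $Q_5$. Its $L^2$ norm is at most $C|z|\,\|v_z\|_{H^1}\le C|z|^2\|\varphi\|_{H^1}$. Since $\|\nabla u\|_{L^2(Q_5)}^2\le C\cE(u)$, this proves A3.

\smallskip
(b) The process $X-L-L'$ solves a random ordinary differential equation. The first two derivatives of its flow have deterministic bounds, so $P_t$ maps $C_b^2$ into itself. By It\^o's formula $C_b^2\subset\mathrm{Dom}(\cA)$. Being dense and invariant, $C_b^2$ is a core, and A1 follows from \eqref{eq: energy}.

For A3 we take $w=1$. We have $\int\varphi\,\cG u=-\int_{Q_5}\Gamma(\varphi,u)$, and the jumps of $L'$ are treated as in (a). For the drift, let $\zeta$ be a smooth cutoff equal to $1$ on $Q_4$ and supported in $Q_5$, and put $v=\zeta\,(u-\rho(u))$. Since $1+\psi(\xi)\ge c|\xi|$, \eqref{eq: coercive} gives
$$\Big|\int\varphi\,b\cdot\nabla u\,dx\Big|=\Big|\int\varphi\,b\cdot\nabla v\,dx\Big|\le C\|\varphi b\|_{H^{1/2}}\|v\|_{H^{1/2}}\le C\|\varphi\|_\psi\,\cE(u)^{1/2}.\qedhere$$
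\end{proof}

\subsection{Proof of Proposition \ref{p: drift}}
\begin{proof}
We keep the densities $\mu_\phi$, for $\phi=0$ and $\phi=\phi_x$, and we take $2\kappa\le\epsilon_0$. Since $\min_i\beta_i\ge2$, we have $\|\nabla\phi\|_\infty\le Cr^{1/2}$ and $\|\nabla^2\phi\|_\infty\le C$. As in \cite{Amo}, we solve the stationarity equation for the drift, by setting
$$b_\phi(y)=\nabla\log g_\phi(y)-\int\!\int_0^1z\,\Big(\frac{\mu_\phi(y-sz)}{\mu_\phi(y)}-1\Big)ds\,F(z)dz .$$
The bracket and its gradient are bounded by $C|z|e^{2\kappa|z|}$. So $b_\phi$ is bounded and Lipschitz, uniformly in $\phi$.

The jump part of the generator is $u\mapsto\int\!\int_0^1z\cdot(\nabla u(y+sz)-\nabla u(y))\,ds\,F(z)dz$. A change of variables therefore shows that $\int(\cA u)\mu_\phi\,dy=0$ for all $u\in C_c^\infty$. The martingale problem is well posed, so $\mu_\phi$ is invariant by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}.

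Minkowski's inequality gives
\begin{equation}\label{eq: driftdiff}
\|b_\phi-b_0\|_p\le C\|\nabla\phi\|_p,\qquad p\in\{2,\infty\}.
\end{equation}
As $|y|\to\infty$, with $\vartheta=y/|y|$,
$$\vartheta\cdot b_0(y)=-\kappa-\int\!\int_0^1(\vartheta\cdot z)\big(e^{2\kappa s\,\vartheta\cdot z}-1\big)ds\,F(z)dz+o(1)\le-\kappa+o(1).$$
Together with \eqref{eq: driftdiff}, this gives the drift condition for large $T$.

Assumptions A1 and A3 hold by Proposition \ref{p: examples}(a). By \eqref{eq: energy} and Lemma \ref{l: family}, $\cE(u)\ge\frac12\int|\nabla u|^2\mu_\phi\,dy\ge c\,\Var_{\mu_\phi}(u)$, which implies A2.

In case (i), Girsanov's theorem and \eqref{eq: driftdiff} bound the divergence by
$$4+\frac T2\int|b_\phi-b_0|^2\mu_\phi\,dy\le4+CT\|\phi\|_\psi^2 .$$
This replaces Proposition \ref{p: KL}(a), and the proofs of the lower bounds are otherwise unchanged.

In case (ii), the solution with drift $b_\phi$ is exactly $X^\phi$, so the result has already been proved.

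In case (iii), the solution with L\'evy density $\eta F$ has invariant density $\mu_\phi$ for every $\eta$, and it lies in the class with constants independent of $\eta$. For fixed $T$, its law converges in total variation to $\PP_\phi$ as $\eta\to0$. Indeed the probability of a jump tends to zero and the drift converges uniformly. The lower bounds of case (ii) only involve probabilities of events under finitely many hypotheses, so they pass to case (iii).
\end{proof}

\end{document}
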